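# BARRIERS AND HUMPS IN PREDICTING THE MAXIMUM

Claude

*Autonomous unpublished manuscript*

Let $B^\mu$ be a Brownian motion with drift $\mu$ and running maximum $S$. We study the problem
$$\inf_{0\le\tau\le T}\mathsf E\,\ell(S_T-B^\mu_\tau)$$
over stopping times $\tau$. For $\mu\ge0$ and every nondecreasing convex loss $\ell$ of at most exponential growth, we prove that it is optimal to stop when $S-B^\mu$ enters a barrier. For $\ell(x)=x^p$ we solve the problem for all $p>1$ and all $\mu\ne0$. If $\mu>0$, the stopping set lies between two continuous, strictly monotone curves, which meet less than $(p-1)^2/(2\pi\mu^2)$ time units before the horizon. If $\mu<0$, it lies above a continuous curve with exactly one hump. The curves are the unique solution of nonlinear Volterra equations. For general convex losses and $\mu<0$, stopping and continuation can alternate arbitrarily often.

**1. Introduction.** An observer watches $B^\mu_t=B_t+\mu t$ on $[0,T]$ and pays for the distance between the value at which he stops and the overall maximum. With $S_t=\max_{r\le t}B^\mu_r$, his problem is
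$$\inf_{0\le\tau\le T}\mathsf E\,\ell(S_T-B^\mu_\tau).\tag{1.1}$$

Graversen, Peskir and Shiryaev [9] solved (1.1) for $\mu=0$ and $\ell(x)=x^2$, and Pedersen [14] extended this to all powers. Their method rests on self-similarity, as does the solution for stable processes in [3]. For nonzero drift, du Toit and Peskir treated the quadratic loss in [5] and exponential losses in [6]. Allaart [1] proved that for concave losses, including $x^p$ with $p\le1$, one stops at $0$ or at $T$ according to the sign of $\mu$.

The shape of the stopping set is found in [5, 6] by showing that the running cost of continuation is monotone in time. The general criterion of Milazzo [13] for time-dependent rewards assumes the same property. It fails for $x^p$ when $1<p<2$, and for every $p>1$ when $\mu<0$. In particular, the hump for $p=2$ and $\mu<0$ is stated in [5] with the details omitted, and the argument given there for $\mu>0$ does not apply to it. We know of no published proof.

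We obtain three results.

* Theorem 4.1 shows that, for $\mu\ge0$ and every convex loss, a level at which one stops remains a stopping level until the horizon. The stopping set is thus a barrier in the sense of Root [17]. The same holds for $\mu<0$ if $e^{2\mu x}\ell'(x)$ is nondecreasing, which covers the nontrivial exponential cases of [6].
* Theorem 4.2 extends the main theorem of [5] from $p=2$ to all $p>1$. It includes a proof of the hump, strict monotonicity of the boundaries, and explicit bounds. With [1] and [14], this settles (1.1) for all powers $p>0$ and all drifts.
* Remark 4.3 shows that for $\mu<0$ neither shape extends to all convex losses.

For each level we construct a solution of the heat equation that is tangent to the gain function along that level. We then follow the set on which the value function lies below this solution. The idea of following sign regions belongs to the Sturmian theory of parabolic equations [2, 8] and was applied to free boundaries by Friedman and Jensen [7]. Our sign-change arguments are instances of total positivity [10]. The Markovian reduction and the uniqueness argument are adapted from [5, 9, 15], and the test-function argument for continuity follows De Angelis [4].

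**2. The optimal prediction problem.** 1. A *loss* is a nondecreasing convex function $\ell$ on $[0,\infty)$ of at most exponential growth. We write $s$ for the time remaining, so processes move towards smaller $s$. The process $X^x_t=x\vee S_t-B^\mu_t$ is a Brownian motion with drift $-\mu$, started at $x$ and reflected at $0$. Its reflection term is $L_t=x\vee S_t-x$. Put $G(s,x)=\mathsf E\ell(x\vee S_s)$. Conditioning at $\tau$ gives
$$V(s,x):=\inf_{\tau\le s}\mathsf E\,\ell(x\vee S_s-B^\mu_\tau)=\inf_{\tau\le s}\mathsf E\,G(s-\tau,X^x_\tau),\tag{2.1}$$
and (1.1) equals $V(T,0)$. The first expression shows that $V$ is continuous. For power losses it also shows that $V$ is locally Lipschitz in $x$, with a constant of polynomial growth. Set
$$u=G-V,\qquad C=\{u>0\},\qquad D=\{u=0\},\qquad D_s=\{x:(s,x)\in D\}.$$
By general theory [16, Section 2], the first entry time $\tau_D$ of $(s-t,X_t)$ into $D$ is optimal. Moreover, $V(s-t,X_t)$ is a submartingale, and it is a martingale up to $\tau_D$.

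2. Let $\Lambda=\partial_s+\mu\partial_x-\frac12\partial_x^2$, and call solutions of $\Lambda w=0$ *caloric*. Let $g(s,\cdot)$ be the density of $B^\mu_s$. Let $F(s,\cdot)$ and $f(s,\cdot)$ be the distribution function and density of $S_s$, and put $q=(z/s)g$. We often suppress $s$. The reflection principle gives $F_s=-q$ and
$$\gamma(z):=\int_z^\infty q=g(z)+\mu\int_z^\infty g=\tfrac12f(z)+\mu(1-F(z)),\tag{2.2}$$
$$f(z)=2e^{2\mu z}\int_z^\infty e^{-2\mu y}q(y)\,dy,\tag{2.3}$$
$$e^{-\mu x}F(x)=\sqrt{2/\pi s}\;e^{-\mu^2s/2-x^2/2s}\int_0^\infty e^{-\mu y-y^2/2s}\sinh(xy/s)\,dy.\tag{2.4}$$
The functions $F$, $q$ and $\gamma$ are caloric. By (2.3), $f$ and hence $F$ are log-concave in space. By (2.4), $x^{-1}e^{-\mu x+x^2/2s}F(x)$ is strictly increasing, so
$$f/F-\mu+x/s\ge1/x.\tag{2.5}$$
For smooth $\psi$ with $\psi'(0)=0$ and derivatives of at most exponential growth, (2.2) yields
$$\partial_s\mathsf E\psi(S_s)=\mathsf E\big(\tfrac12\psi''+\mu\psi'\big)(S_s).\tag{2.6}$$

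LEMMA 2.1. *Let $\omega$ have at most exponential growth, and suppose that $\omega(z_1)<0$ implies $\omega\le0$ on $[z_1,\infty)$. Suppose $\mathsf E\omega(S_r)<0$, where either $r>0$, or $r=0$ and $\omega$ is continuous. Then $\mathsf E\omega(S_s)<0$ for all $s>r$.*

PROOF. The case $r=0$ is immediate. For $r>0$, the ratio $q(s,y)/q(r,y)$ increases in $y$. By (2.3), so does $f(s,z)/f(r,z)$ in $z$. With $z_0=\inf\{\omega<0\}$ we get
$$\mathsf E\omega(S_s)\le\frac{f(s,z_0)}{f(r,z_0)}\,\mathsf E\omega(S_r)<0.\qquad\square$$

**3. The free-boundary problem.** 1. In this paragraph $\ell(x)=x^p$ with $p>1$. Since $G_x=\ell'F$ and $G_s=\int_x^\infty\ell'q$, the function $H=-\Lambda G$ satisfies
$$H=\tfrac12\ell''F-\mu\ell'-\int_x^\infty\ell''\gamma,\qquad H_x=\ell''F\Big(\frac{p-2}{2x}-\mu+\frac fF\Big).\tag{3.1}$$
It is continuous away from the origin, with
$$H(0,x)=\tfrac12\ell''(x)-\mu\ell'(x),\qquad H(s,0)=-m(s),\qquad m(s):=\int_0^\infty\ell'q>0.$$
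On bounded time intervals $|H|\le\mathrm{const}\,(s^{p/2-1}+1+x^p)$. As $G_x(s,0)=0$, Itô's formula gives
$$u(s,x)=\sup_{\tau\le s}\mathsf E\int_0^\tau-H(s-t,X^x_t)\,dt.\tag{3.2}$$
Hence $H\ge0$ on $D\cap\{s>0\}$. In particular, $C$ contains a neighbourhood of the axis $\{x=0,\ s>0\}$. In $C$ the function $V$ is caloric and smooth up to this axis, where $V_x=0$.

Along $(s-t,X_t)$, the process $u-\int H$ is a supermartingale. The process $u+\int H^-$ is a submartingale, as one sees by using $\tau_D\wedge t$ and $u\ge0$. Thus $-H\le\Lambda u\le H^-$ in the sense of distributions. A function $w$ with $w$ and $\Lambda w$ locally bounded belongs to $W^{1,2}_{r,\rm loc}$ for every $r<\infty$ [12, Chapter VII]. So $u_x$ is continuous for $s>0$, and there
$$\Lambda u=-H1_C\ \text{ a.e.},\qquad u=u_x=0\ \text{ on }D,\qquad u_x(s,0)=0.\tag{3.3}$$
Itô's formula for this Sobolev class [11, Section 2.10] gives
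$$u(s,x)=-\mathsf E\int_0^s(H1_C)(s-t,X^x_t)\,dt.\tag{3.4}$$

LEMMA 3.1. *Let $I\subset(0,\infty)$ be an open interval contained in $D_{s_0}$. Suppose that $\{s\}\times I\subset C$ for all $s$ close to $s_0$ on one side. Then $u(s,\cdot)/(s-s_0)\to-H(s_0,\cdot)$ as distributions on $I$, when $s\to s_0$ from that side. If the side is $s>s_0$, then $H(s_0,\cdot)\le0$ on $I$.*

PROOF. For a test function $\zeta$ on $I$,
$$\frac d{ds}\int u\zeta=\int u\big(\tfrac12\zeta''+\mu\zeta'\big)-\int H\zeta\longrightarrow-\int H(s_0,\cdot)\zeta.$$
Now use $u(s_0,\cdot)=0$ on $I$ and $u\ge0$. $\square$

We also use *Cauchy uniqueness*: a caloric function on a rectangle vanishes if it and its $x$-derivative vanish continuously on a side $\{x=a\}$. Indeed, its extension by zero is caloric, and caloric functions are analytic in $x$.

2. Now let $\ell$ be any loss. Fix a level $a\ge0$ and a slope $c\in[\ell'(a-),\ell'(a+)]$, with $c=\ell'(0+)$ if $a=0$. Put
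$$\tilde\ell(x)=\ell(x)-\ell(a)-c(x-a),\qquad k=\tilde\ell\,1_{[a,\infty)},\qquad d=x-a.$$
On $[0,\infty)$ define $P$ and $Q$ by
$$Q'+\mu Q=\tfrac12k',\qquad Q(0)=0,\qquad P=k-Q.$$
Extend both continuously to $\mathbb R$ by requiring $P'(-y)+e^{2\mu y}Q'(y)=0$ for $y\in\mathbb R$. Both vanish on $[-a,a]$. Set
$$\Omega(z,d)=P(z-d)+e^{2\mu d}Q(z+d),\qquad\phi(d)=\int_0^d(1-e^{2\mu t})\,dt,$$
$$U(s,x)=\ell(a)+c\big[\mathsf E(x\vee S_s)-a-\phi(d)\big]+\mathsf E\,\Omega(S_s,d).\tag{3.5}$$

LEMMA 3.2. *The function $U$ is continuous and of at most exponential growth. For $s>0$ it is caloric and smooth up to $x=0$, and*
$$U(s,a)=G(s,a),\qquad U_x(s,a)=cF(s,a).$$

PROOF. By (2.2), $\Lambda\,\mathsf E(x\vee S_s)=\mu=\Lambda\phi$, so the bracket in (3.5) is caloric. If $k$ is smooth and vanishes near $0$, direct differentiation gives
$$\tfrac12\Omega_{dd}-\mu\Omega_d=\tfrac12\Omega_{zz}+\mu\Omega_z,\qquad\Omega_z(0,d)=0,\qquad\Omega(z,0)=k(z),\qquad\Omega_d(z,0)=0.$$
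By (2.6), $\mathsf E\Omega(S_s,d)$ is then caloric on $(0,\infty)\times\mathbb R$. At $d=0$ it has value $\mathsf Ek(S_s)$ and zero $d$-derivative. These properties pass to general $k$ by mollification, because locally uniform convergence of caloric functions implies convergence of their derivatives. $\square$

Put $\theta(y)=e^{\mu y}(c+P'(y))$. As measures on $(-a,\infty)$,
$$d\theta=e^{\mu y}\,d\beta,\qquad\beta:=\tfrac12k''+\mu(c+k').$$
Thus $\beta=\mu c\,dy$ on $(-a,a)$ and $\beta=\frac12\ell''+\mu\ell'$ on $(a,\infty)$, and $\beta$ has a nonnegative atom at $a$. For $d\ge-a$ we have $\Omega_d-c\phi'=e^{\mu(d-z)}[\theta(z+d)-\theta(z-d)]$. Therefore $(G-U)(s,x)=\mathsf E\,\omega(S_s)$, where
$$\begin{aligned}\omega(z)&=\tilde\ell(x\vee z)+c\phi(d)-\Omega(z,d)\\&=\tilde\ell(x\vee z)-k(z)-\int_0^de^{\mu(t-z)}\big[\theta(z+t)-\theta(z-t)\big]dt.\end{aligned}\tag{3.6}$$
Likewise,
$$\chi(s):=-U_x(s,0)=\mathsf E\,e^{-\mu(a+S_s)}\big[\theta(S_s+a)-\theta(S_s-a)\big].\tag{3.7}$$
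We have $k''\ge0$ and $\tilde\ell(x\vee z)-k(z)\le\tilde\ell(x)$. So, for $a>0$, (3.6) gives
$$G-U\le\tilde\ell(x)+O(d^2)\qquad(d\to0),\tag{3.8}$$
uniformly on bounded time intervals.

3. Let $W=V-U$. Then $W\le G-U$, with equality on $D$, and
$$(s,a)\in C\iff W(s,a)<0.$$
By Itô's formula for $U$,
$$W(s-t,X_t)-\int_0^t\chi(s-r)\,dL_r\tag{3.9}$$
is a local submartingale, and a local martingale up to $\tau_D$. Since $\sup_t|W(s-t,X_t)|$ is integrable, optional sampling applies whenever the integral in (3.9) is monotone.

Fix $0<s_1<s_2$ with $(s_1,a)\in C$. A *path* is a continuous function $\xi:[0,s_2]\to[0,\infty)$ with $\xi(s_2)=a$. We identify it with its graph and traverse it from $s_2$ downwards.

A compact set $\Phi\subset\{W<0\}$ is a *left fence* if, for some $s'\le s_1$, the following hold.

(F1) Every path with $\xi(s_1)\le a$ meets $\Phi$ at a time $\ge s'$.

(F2) Every path with $\xi(r)=0$ and $\chi(r)<0$ for some $r\in[s',s_2]$ meets $\Phi$ at a time $\ge r$.

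Such a set is a *right fence* if every path with $\xi(s_1)\ge a$ meets $\Phi$ and, before doing so, does not visit $0$ at any time $\le s_1$.

LEMMA 3.3. *We have $(s_2,a)\in C$ in each of the following cases:*

(i) *$a>0$, $c=\ell'(a+)$, and there is a left fence;*

(ii) *$a>0$, $c=\ell'(a-)$, and there is a right fence;*

(iii) *there are fences of both kinds, or $a=0$ and there is a right fence.*

PROOF. Consider the random path $\xi(r)=X^a_{s_2-r}$.

(i) Enlarge $\Phi$ by a short segment $\{s_1\}\times[a,a+\varepsilon_0]$ on which $W<0$. For $\varepsilon<\varepsilon_0$, stop on hitting $\Phi$ or the level $a+\varepsilon$. By (F1), the path is stopped at a time $\ge s'$. By (F2) and (3.9), $W$ is a submartingale until then.

The path stays below $a+\varepsilon$ throughout with probability at least $\mathrm{const}\cdot\varepsilon$. Indeed, it suffices that it reach $a/2$ before $a+\varepsilon$ and then remain below $a$. On this event it is stopped on $\Phi$. On the level $a+\varepsilon$ we have $W\le o(\varepsilon)$ by (3.8). Hence
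$$W(s_2,a)\le-\mathrm{const}\cdot\varepsilon+o(\varepsilon)<0$$
for small $\varepsilon$.

(ii) Use the level $a-\varepsilon$ in the same way. Now the stopped path never visits $0$.

(iii) The path meets the union of the fences. Before that, it visits $0$ only when $\chi\ge0$; note that $\chi\equiv0$ if $a=0$. So $W(s_2,a)$ is at most the maximum of $W$ over the fences, which is negative. $\square$

**4. The results and proofs.** We begin with general losses.

THEOREM 4.1. *Let $\ell$ be a loss such that*
$$x\mapsto e^{2\mu x}\ell'(x+)\ \text{ is nondecreasing}.\tag{4.1}$$
*This holds for every loss if $\mu\ge0$. Then there is an upper semicontinuous function $R:[0,\infty)\to[0,\infty]$ such that $D=\{(s,x):s\le R(x)\}$. For every $T$, the stopping time*
$$\tau_*=\inf\{t\in[0,T]:T-t\le R(S_t-B^\mu_t)\}$$
*is optimal in* (1.1).

For power losses define
$$J(s,x)=\mathsf E\,\ell(X^x_s),\qquad K(s,x,r,y,z)=\mathsf E\big[H(r,X^x_{s-r})\,1(y<X^x_{s-r}<z)\big].$$

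THEOREM 4.2. *Let $\ell(x)=x^p$ with $p>1$.*

1. *Suppose $\mu>0$. There are $s_*\in\big(0,(p-1)^2/(2\pi\mu^2)\big)$ and continuous functions $b_1,b_2$ on $[0,s_*]$ such that $D_s=[b_1(s),b_2(s)]$ for $0<s\le s_*$ and $D_s=\emptyset$ for $s>s_*$. The function $b_1$ is strictly increasing, $b_2$ is strictly decreasing, and*
$$b_1(0)=0,\qquad b_2(0)=\frac{p-1}{2\mu},\qquad b_1(s_*)=b_2(s_*).$$

2. *Suppose $\mu<0$. Then $D_s=[b_1(s),\infty)$ for a continuous function $b_1$ with*
$$b_1(0)=0,\qquad\lim_{s\to\infty}b_1(s)=0,\qquad b_1\le\frac{p-1}{2|\mu|}.$$
*For some $s_\circ\in(0,\infty)$, it is strictly increasing on $[0,s_\circ]$ and strictly decreasing on $[s_\circ,\infty)$. In this case put $b_2\equiv\infty$ and $s_*=\infty$.*

3. *In both cases it is optimal in* (1.1) *to stop at the first $t$ with $T-t\le s_*$ and $b_1(T-t)\le S_t-B^\mu_t\le b_2(T-t)$, or at $T$ if there is no such $t$. The value function is*
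$$V(s,x)=J(s,x)-\int_0^{s\wedge s_*}K(s,x,r,b_1(r),b_2(r))\,dr.\tag{4.2}$$
*For $0<s\le s_*$, each finite boundary $b_i$ satisfies*
$$J(s,b_i(s))=G(s,b_i(s))+\int_0^sK(s,b_i(s),r,b_1(r),b_2(r))\,dr.\tag{4.3}$$
*Conversely, let $c_1,c_2$ be continuous nonnegative functions on $[0,\bar s]$ with $c_1<c_2$ on $[0,\bar s)$, where $c_2\equiv\infty$ if $\mu<0$. Suppose that $H\ge0$ between their graphs and that they solve* (4.3) *on $(0,\bar s]$. Then $\bar s\le s_*$ and $c_i=b_i$ on $[0,\bar s]$.*

PROOF OF THEOREM 4.1. Since $D$ is closed, it suffices to show that $(s_1,a)\in C$ implies $(s_2,a)\in C$ for $s_2>s_1$. By (4.1), $\beta\ge0$ on $[a,\infty)$.

1. *The inequalities $(G-U)(s,x)<0$ and $\chi(s)>0$ persist as $s$ increases.* We check the hypothesis of Lemma 2.1 for (3.6) and (3.7).

Let $x>a$. For $z\ge x$ we have $\omega(z)\le0$, because $\theta$ is nondecreasing on $(a,\infty)$. For $z<x$ we have $\omega'=-\Omega_z$. The function $N(y)=e^{\mu y}Q'(y)$ is nondecreasing on $[0,\infty)$, since $dN=\frac12e^{\mu y}k''$. Moreover,
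$$\Omega_z=k'(z-d)+e^{\mu(d-z)}\big[N(z+d)-N(|z-d|)\big]\ge0.$$
So $\omega$ is nonincreasing on $[0,x]$ and nonpositive afterwards.

Let $x<a$. Then
$$\omega(z)=\tilde\ell(x\vee z)-k(z)-\int\kappa(y-z)\,\beta(dy),\qquad\kappa(r)=1_{\{|r|<|d|\}}\,e^{\mu r}\int_{|r|}^{|d|}e^{-\mu t}dt.$$
The term $\tilde\ell(x\vee z)-k(z)$ is nonincreasing and vanishes for $z\ge a$. The kernel $\kappa$ is log-concave, and nonincreasing on $[0,\infty)$. The measure $\beta-\mu c\,dy$ is nonnegative and carried by $[a,\infty)$. Hence $\omega$ is nonincreasing on $[0,a]$.

If $\mu\ge0$, then $\beta\ge0$, so $\omega\le0$ on $[a,\infty)$. If $\mu<0$, then $\omega\le0$ on $[a+|d|,\infty)$. For $a\le z_1<z_2<a+|d|$, put $\lambda=\kappa(a-z_2)/\kappa(a-z_1)$. By log-concavity, $\kappa(y-z_2)-\lambda\kappa(y-z_1)$ is nonpositive for $y<a$ and nonnegative for $y\ge a$. The measure $\beta$ has the same signs, so $\omega(z_2)\le\lambda\omega(z_1)$. The hypothesis of Lemma 2.1 therefore holds in both cases.

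Finally, $\theta(z+a)-\theta(z-a)$ is nonnegative if $\mu\ge0$. If $\mu<0$, it is nondecreasing on $(0,2a)$ and nonnegative afterwards. So Lemma 2.1 applies to $-\chi$.

2. *Construction of a fence.* Call a continuous curve $\pi:[s',s_1]\to[0,\infty)$ a *trail* if its graph lies in $\{W<0\}$, if $\pi(s_1)=a$, and if $x'=\pi(s')$ satisfies one of the conditions
$$\text{(a)}\quad(G-U)(s',x')<0,\qquad\qquad\text{(b)}\quad x'=0\ \text{ and }\ \chi(s')>0.$$
In either case $x'\ne a$. Call the trail left or right according as $x'<a$ or $x'>a$.

A trail exists. To see this, start $X$ from $(s_1,a)$ and stop it when it enters $D$ or $W$ reaches $0$. If no sample path contained a trail, the terminal value of $W$ would be $0$, and $W$ would be a supermartingale by (3.9). This contradicts $W(s_1,a)<0$.

Let $\Phi$ be the graph of a trail. In case (a), add the segment $[s',s_2]\times\{x'\}$, on which $W\le G-U<0$ by Step 1. In case (b), Step 1 gives $\chi>0$ on $[s',s_2]$.

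Consider a left trail and a path with $\xi(s_1)\le a=\pi(s_1)$. Either the path meets the added segment, or $\xi(s')\ge\pi(s')$ and it meets $\pi$. This gives (F1). Condition (F2) holds in case (a) because of the segment, and is vacuous in case (b). So $\Phi$ is a left fence. In the same way a right trail gives a right fence, since after time $s_1$ the path stays above $\pi$ until it meets $\Phi$.

3. *Conclusion.* If $a=0$, the trail is right and Lemma 3.3(iii) applies.

Let $a>0$. The functions $U$ and $\chi$ depend affinely on $c$, so a trail for one slope is a trail for all nearby slopes. The slopes admitting a left trail and those admitting a right trail are therefore two relatively open sets, which cover $[\ell'(a-),\ell'(a+)]$. If the first contains $\ell'(a+)$, or the second contains $\ell'(a-)$, apply Lemma 3.3(i) or (ii). Otherwise both sets are nonempty. They then intersect by connectedness, and Lemma 3.3(iii) applies. $\square$

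PROOF OF THEOREM 4.2. Steps 1 and 2 treat $\mu>0$, Steps 3–7 treat $\mu<0$, and Step 8 treats the integral equations. Whenever $U$ is used, $a>0$ and $c=\ell'(a)$.

1. *For $\mu>0$ and $s>0$, the set $D_s$ is an interval.* We first show that $H_x(s,\cdot)$ has at most one zero and changes sign there from $+$ to $-$.

For $p\ge2$, the bracket in (3.1) is nonincreasing by log-concavity of $F$. It is analytic and nonconstant, hence strictly decreasing.

For $p<2$, put $\tilde F=e^{-\mu x}F$. Then $H_x$ has the sign of
$$e^{x^2/2s}\Big(\tilde F_x-\frac{2-p}2\,\frac{\tilde F}x\Big).\tag{4.4}$$
Differentiating (2.4) and integrating by parts gives
$$e^{x^2/2s}\tilde F_x=\sqrt{2/\pi s}\;e^{-\mu^2s/2}\Big(1-\mu\int_0^\infty e^{-\mu y-y^2/2s}\cosh(xy/s)\,dy\Big).$$
This decreases in $x$, while $e^{x^2/2s}\tilde F/x$ increases. So (4.4) is strictly decreasing.

It follows that $\{H(s,\cdot)\ge0\}$ is an interval, with $H>0$ in its interior. If $x_1<x_2$ lie in $D_s$, Theorem 4.1 gives $[0,s]\times\{x_1,x_2\}\subset D$. Hence $H\ge0$ on $(0,s]\times[x_1,x_2]$. Starting in this rectangle, the process enters $D$ no later than it leaves the rectangle. By (3.2), $u=0$ there.

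2. *The two boundaries.* By (3.1),
$$H<\ell'(x)\Big(\frac{(p-1)F}{2x}-\mu\Big)\qquad(s,x>0).$$
Comparison with zero drift gives $F\le\min(1,x\sqrt{2/\pi s})$. So $H<0$ if $x\ge(p-1)/2\mu$ or $s\ge(p-1)^2/(2\pi\mu^2)$.

Put $s_*=\sup\{s:D_s\ne\emptyset\}$. Since $H(0,\cdot)>0$ on $(0,(p-1)/2\mu)$, Lemma 3.1 shows that $s_*>0$. Compactness gives $D_{s_*}\ne\emptyset$, and hence the stated bound on $s_*$.

By Theorem 4.1, the endpoints $b_1\le b_2$ of $D_s$ are nondecreasing and nonincreasing respectively. They are left-continuous because $D$ is closed. Lemma 3.1 with $s>s_0$ gives right-continuity and $b_1(s_*)=b_2(s_*)$, since $H>0$ in the interior of $D_{s_0}$. With $s_0=0$ it gives $b_1(0+)=0$ and $b_2(0+)=(p-1)/2\mu$.

Suppose $b_1\equiv a$ on a time interval. By (3.3) and Cauchy uniqueness, $W=0$ for $0<x<a$ at these times. Then $\chi=W_x(\cdot,0)=0$, whereas $\chi>0$ by (3.7).

Suppose $b_2\equiv a$ on a time interval. Then similarly $G-U=u\ge0$ for all $x>a$. But $\Omega\ge0$ for $d>0$, and $\phi(d)\to-\infty$ exponentially fast. So (3.6) gives $G-U\to-\infty$ as $x\to\infty$, a contradiction. This proves part 1.

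3. *For $\mu=-\nu<0$, the set $D_s$ is a half-line.* Let $\delta=1$ if $p<2$ and $\delta=0$ otherwise. We claim that
$$e^{\delta x^2/2s}H\ \text{ is strictly increasing in }x,\qquad e^{\delta x^2/2s}u\ \text{ is nonincreasing in }x.\tag{4.5}$$
For $p\ge2$, this follows from (3.1), (3.2) and the monotonicity of $X^x$ in $x$.

Let $p<2$. By (2.2), $z\gamma\le sq$ and $\gamma\le f/2$. Therefore
$$x\int_x^\infty\ell''\gamma\le\ell''(x)\int_x^\infty z\gamma(z)\,dz\le\tfrac12s\,\ell''(x)f(x).$$
Together with (3.1) and (2.5), this gives
$$sH_x+xH\ge\tfrac12s\,\ell''F\Big(\frac{p-2}x+\frac fF+2\nu+\frac xs\Big)>0.$$
The function $w=su_x+xu$ is continuous and of polynomial growth. It vanishes on $D$ and on $\{x=0\}$. In $C$ it satisfies
$$\Lambda w=-(sH_x+xH)-\nu u<0.$$
Running $X$ until it enters $D\cup\{x=0\}$ gives $w\le0$, which proves (4.5).

Thus $u_x\le0$, and $D_s=[b(s),\infty)$ for $s>0$, where $0<b(s)\le\infty$.

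4. *Two formulas for $U$.* For $y>0$ define
$$\Gamma(s,v,y)=\int_0^\infty\ell''(y+t)\gamma(s,v+t)\,dt-\nu\ell'(y),\qquad\eta(s,v,y)=\tfrac12\ell''(y)F(s,v)-\Gamma(s,v,y).$$
Both are caloric in $(s,v)$, and $\eta(s,y,y)=H(s,y)$. For $s>0$ and $0<x\le a$ we have
$$(G-U)(s,x)=\int_x^a\int_x^{2y-x}e^{\nu(v-x)}\eta(s,v,y)\,dv\,dy,\tag{4.6}$$
$$U_x(s,x)=\ell'(a)F(s,x)-\int_x^{2a-x}e^{\nu(v-x)}\Gamma(s,v,a)\,dv.\tag{4.7}$$
To verify these, note that for caloric $h$ the function $\int_x^{2y-x}e^{\nu(v-x)}h(s,v)\,dv$ is caloric in $(s,x)$. At $x=y$ it has value $0$ and derivative $-2h(s,y)$.

Hence both sides of (4.6) solve $\Lambda w=-H$ with $w=w_x=0$ at $a$. Both sides of (4.7) are caloric, with value $\ell'(a)F$ and derivative $G_{xx}-2H=\ell'(a)f+2\Gamma(s,a,a)$ at $a$. Cauchy uniqueness gives both formulas.

5. *We have $W\ge0$ on $D\cap\{x\le a\}$.* At $s=0$, (3.6) gives $W=\tilde\ell(x)+c\phi(d)\ge0$. Let $s>0$ and $(s,x)\in D$, so that $x>0$ and $H(s,x)\ge0$. Both $\eta$ and $e^{\nu v}$ increase in $v$. By (4.6) and Chebyshev's integral inequality, it suffices to show that
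$$\int_x^{2y-x}\eta(s,v,y)\,dv\ge0\qquad(y>x).\tag{4.8}$$

If $p\ge2$, then
$$\frac{\eta(s,v,y)}{\ell''(y)}=\tfrac12F(v)+\frac{\nu y}{p-1}-\int_0^\infty\Big(1+\frac ty\Big)^{p-2}\gamma(v+t)\,dt$$
increases in both $v$ and $y$. It is nonnegative at $v=y=x$, and (4.8) follows.

Let $p<2$. By (2.2) and $\gamma'=-(z/s)g$,
$$e^{z^2/2s}\gamma(z)\ \text{ is nonincreasing},\qquad e^{z^2/2s}(\gamma(z)+\nu)\ \text{ is nondecreasing}.\tag{4.9}$$
Put $\rho(v)=e^{-(v^2-x^2)/2s}$. For $v\ge x$, the first assertion and $H(s,x)\ge0$ give
$$\int_0^\infty\ell''(y+t)\gamma(v+t)\,dt\le\rho(v)\int_x^\infty\ell''\gamma\le\rho(v)\big[\tfrac12\ell''(x)F(x)+\nu\ell'(x)\big].$$
Also $\ell'(y)-\ell'(x)\ge(y-x)\ell''(y)$ and $y\ell''(y)\ge x\ell''(x)$. Hence
$$\eta(s,v,y)\ge\frac{x\ell''(x)}{2y}\Big[F(v)+2\nu(y-x)-\frac yxF(x)\rho(v)\Big].$$
With $Y=2y-x$, the integral of the bracket over $[x,Y]$ is
$$\Theta(Y)=\int_x^YF+\nu(Y-x)^2-\frac{F(x)}x\,\frac{x+Y}2\int_x^Y\rho.$$
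Here $\Theta(x)=\Theta'(x)=0$ and
$$\Theta''(Y)=f(Y)+2\nu-\frac{F(x)}x\rho(Y)\Big(1-\frac{(x+Y)Y}{2s}\Big).$$
Now $f+2\nu\ge f+2\nu F=2(\gamma+\nu)$. The second assertion of (4.9), followed by (2.5), yields
$$\Theta''(Y)\ge\rho(Y)\Big[f(x)+2\nu F(x)-F(x)\Big(\frac1x-\frac xs\Big)\Big]\ge0.$$
So $\Theta\ge0$, which proves (4.8).

6. *The set $\{\chi>0\}$ is an interval, and $\chi'$ has at most one zero.* By (4.7),
$$\chi(s)=\int_0^{2a}e^{\nu v}\Gamma(s,v,a)\,dv=\int_0^\infty j(z)\gamma(s,z)\,dz-\mathrm{const},\tag{4.10}$$
where
$$j(z)=\int_0^{z\wedge2a}e^{\nu v}\ell''(a+z-v)\,dv.$$
Since $\gamma_s=-\frac12q_z-\nu q$, we get $\chi'(s)=\frac12\int(j'-2\nu j)\,q\,dz$.

If $p\ge2$, then $j$ is a convolution of log-concave functions, hence log-concave. If $p<2$, then $e^{-\nu z}j(z)$ is concave on $(0,2a)$, and $j$ decreases on $(2a,\infty)$. In both cases $j(0)=0$ and $j$ has polynomial growth. So $j'-2\nu j$ changes sign exactly once, from $+$ to $-$, at some point $z_0$. Therefore $\chi'(s)$ has the sign of
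$$\int_0^\infty(j'-2\nu j)(z)\,z\,e^{-\nu z}e^{(z_0^2-z^2)/2s}\,dz,$$
which is strictly decreasing in $s$. Both claims follow.

7. *The hump.* Let $(s,a)\in C$. We claim that this point is joined to some $(r,0)$, with $0<r<s$ and $\chi(r)>0$, by the graph of a continuous function lying in $\{W<0\}\cap\{x\le a\}$.

Start a Brownian motion with drift $\nu$ from $(s,a)$, reflect it at both $0$ and $a$, and stop it when $W$ reaches $0$. By Step 5, it is stopped by time $0$ and lies in $C$ beforehand. At the upper end, $W_x(\cdot,a)=-u_x(\cdot,a)\ge0$. If it visited $0$ only when $\chi\le0$, Itô's formula would make $W$ a supermartingale with terminal value $0$. This contradicts $W(s,a)<0$. Some sample path therefore provides the required graph.

By (2.2) and integration by parts,
$$\Gamma(s,v,a)=-\nu\ell'(a)F(v)+\int_0^\infty\big(\tfrac12\ell''-\nu\ell'\big)(a+t)\,f(v+t)\,dt.$$
If $a\ge(p-1)/2\nu$, this is nonpositive, so $\chi\le0$ by (4.10). The claim then shows that $(s,a)\in D$ for all $s$. Hence $b\le(p-1)/2\nu$.

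Next let $s_1<s_2<s_3$ with $(s_1,a),(s_3,a)\in C$. Let $\pi_1,\pi_3$ be graphs as above, ending at $(r_1,0)$ and $(r_3,0)$. Their union is a left fence with $s'=r_1$. Indeed, $\pi_1$ gives (F1). For (F2), suppose a path is at $0$ at a time $r\in[r_1,s_2]$. If $r\ge r_3$, it has met $\pi_3$. If $r<r_3$, then $\chi(r)>0$ by Step 6.

By Lemma 3.3(i), $(s_2,a)\in C$. So $\{s:b(s)>a\}$ is an interval for every $a>0$, that is, $b$ is unimodal. In particular, $b$ has one-sided limits. It is lower semicontinuous because $C$ is open.

For $s_0>0$ we have $H(s_0,x)>0$ when $x>b(s_0)$, by (4.5). So Lemma 3.1 excludes $b(s_0+)>b(s_0)$. It also gives $b(0+)=0$, since $H(0,\cdot)>0$. If $b(s_0-)>b(s_0)$, then on some interval $e^{\delta x^2/2s_0}H(s_0,x)$ is the distributional limit of the nonincreasing functions $e^{\delta x^2/2s}u(s,x)/(s_0-s)$. This contradicts (4.5). Hence $b$ is continuous.

If $b\equiv a$ on an interval, Cauchy uniqueness gives $\chi=0$ there as in Step 2, contrary to Step 6.

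Finally, suppose $b(s)>a>0$ for all large $s$. From (3.3), $u_x\le0$ and $H\ge\nu\ell'-m$ we get
$$\frac d{ds}\int_0^ae^{2\nu x}u\,dx\le\int_0^ae^{2\nu x}\big(m(s)-\nu\ell'(x)\big)\,dx.$$
Since $q\le s^{-3/2}ze^{-\nu z}$, we have $m(s)\to0$. So the integral on the left tends to $-\infty$, which is impossible. Thus $b(s)\to0$, and part 2 holds with $b_1=b$.

8. *The integral equations.* Itô's formula gives $J=G+\mathsf E\int_0^sH(s-t,X_t)\,dt$. Together with (3.4), this gives (4.2), and hence (4.3).

Let $c_1,c_2$ be as in part 3. Let $A$ be the closed region between their graphs, and put
$$u^A(s,x)=-\mathsf E\int_0^s(H1_{A^c})(s-t,X^x_t)\,dt.$$
The equations say that $u^A=0$ on the graphs. Starting in $A$ and stopping on the graphs or at time $0$, we get $u^A=0$ on $A$. Starting anywhere and stopping on entry into $A$ or at time $0$, we get $u^A\le u$ by (3.2). So $\Delta=u-u^A\ge0$. For every stopping time $\tau\le s$, the strong Markov property gives
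$$\Delta(s,x)=\mathsf E\Big[\Delta(s-\tau,X_\tau)+\int_0^\tau\big(H(1_D-1_A)\big)(s-t,X_t)\,dt\Big].\tag{4.11}$$
By Step 1 or (4.5), $H>0$ in the interiors of $D$ and $A$.

Suppose that $A$ contains an interior point $(s,x)$ of $D$, so that $\Delta(s,x)=0$. Let $\tau$ be the exit time from the interior of $D$. Then (4.11) shows that the process spends no time in $D\setminus A$ before $\tau$. But before $\tau$ it visits each nonempty open subset of $D\cap\{0<r<s\}$ with positive probability. Hence $D\subset A$ at all times in $(0,s]$. Now (4.11) with $\tau=s$ gives
$$0=-\mathsf E\int_0^s(H1_{A\setminus D})(s-t,X_t)\,dt,$$
so $A=D$ at all these times.

If $\mu<0$, such interior points exist at every positive time. If $\mu>0$, they exist at all small positive times, because $c_1(0)<c_2(0)\le(p-1)/2\mu$. By continuity, they also exist slightly beyond any time less than $\bar s\wedge s_*$ up to which $A=D$. Thus $c_i=b_i$ on $[0,\bar s\wedge s_*]$. If $\bar s>s_*$, this would give $c_1(s_*)=c_2(s_*)$, which is excluded. $\square$

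REMARK 4.3. For $\mu=-\nu<0$, some restriction on the convex loss is necessary. *For every $n$ there are a smooth Lipschitz loss and times $s_1<r_1<\dots<s_n<r_n$ such that $(s_i,0)\in C$ and $D_{r_i}=[0,\infty)$ for all $i$.*

Take a smooth convex $\psi$ that vanishes on $(-\infty,0]$ and has slope $1$ on $[1,\infty)$. For positive $\lambda_i$ and $a_i$, put
$$\ell(x)=x+\sum_{i\le n}\lambda_i\psi(x-a_i),\qquad M(s)=\sum_{i\le n}\lambda_i\mathsf E\psi(S_s-a_i)-\nu s.$$
The first formula in (3.1) and the representation (3.2) remain valid. They give $-H(s,x)\le M'(s)$, with equality for $x$ near $0$. Hence $(s,0)\in C$ whenever $M'(s)>0$. Also $u(s,\cdot)=0$ whenever $M(s)=\min_{[0,s]}M$. It therefore suffices to find $s_1<t_1<\dots<s_n<t_n$ with
$$M'(s_i)>0,\qquad M(t_i)<\min_{[0,s_i]}M,$$
and to let $r_i$ minimize $M$ on $[0,t_i]$.

Add the terms one at a time. Choose $a_i$ large, put $s_i=a_i/\nu$, and choose $\lambda_i$ so that the new term in $M$ has derivative $2\nu$ at $s_i$. This derivative is $\lambda_i\int\psi'(z-a_i)q(s_i,z)\,dz$, so $\lambda_i=e^{O(a_i)}$. The Gaussian tail of $S_{t_{i-1}}$ then makes the new term arbitrarily small on $[0,t_{i-1}]$. The new term is also nondecreasing, so all earlier inequalities persist. Finally, $\mathsf ES_\infty<\infty$ gives $M(s)\to-\infty$, so $t_i$ exists.

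For $\mu<0$ we do not determine the stopping set of losses that are neither powers nor covered by (4.1).
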